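# Convergent Laplace Sum Rules in Quantum ChromoDynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laplace sum rules (LSR) bound hadron couplings and light quark masses by means of a single exponential weight. We show that such bounds stay a finite distance from the true values, however many terms of the operator product expansion (OPE) are known. Optimizing over weights instead gives two-sided bounds that need no continuum threshold and that converge. We assume that the remainder of the OPE at order $N$ is $O(|\tau/T|^N)$ in a half-disc of radius $T$. For an asymptotically linear spectrum of slope $\sigma$, the error is then $\exp[-\sigma TN/2\pi+o(N)]$. For a pole separated from a continuum by a gap $\Delta$, it is $\exp[-(1+o(1))\sqrt{8T\Delta N/\pi}\,]$. We prove that no method using the same input can improve either exponent. The $\rho$ and $\pi$ channels serve as applications.

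**Keywords:** *QCD spectral sum rules, positivity, Regge spectrum, hadron couplings, light quark masses.*

## I. Introduction

The sum rules of Shifman, Vainshtein and Zakharov [2] relate hadrons to QCD through the OPE. Narison and de Rafael [3] identified them as Laplace transforms and used positivity to bound the $\rho$ coupling and the light quark masses. Narison's review [1] updates these bounds to
$$\gamma_\rho\ge1.83(13),\qquad \hat m_u+\hat m_d\ge7.92(27)\ {\rm MeV},$$
and estimates $M_\rho$ from a ratio of moments. Following Bell and Bertlmann [4], each result is read at a stability point in the sum rule variable $\tau$. The expectation is that it becomes exact as terms are added.

Several works go beyond this procedure:

– Quadratic and Hölder inequalities strengthen the one-sided bounds [5,6].

– Solvable models show that stability does not control the error caused by the continuum ansatz [7]. A systematic choice of window is proposed in [8].

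– Convex duality gives optimal bounds for fixed Euclidean data [9]. It has recently been applied to glueball sum rules [10].

– Complex values of $\tau$ were introduced in [11], and the singularities in the $\tau$-plane were related to the Regge spectrum in [12].

– Padé reconstruction from the perturbative term was proposed and tested in [13]. Optimal continuation of a Taylor series, without positivity, is treated in [14].

To our knowledge, none of these determines how accurately $N$ terms of the OPE fix a ground state. We answer this question, including the constant in the exponent. We borrow the duality framework of [9], the use of outer functions from unitarity bounds [15], and the Chebyshev–Markov device of placing double zeros on the spectrum [16]. The new elements are the weights of Section IV, the competing spectra of Section V, and the resulting exact rates.

## II. The input of the sum rules

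### A. The spectral function

Write $d\nu(t)=\frac1\pi{\rm Im}\,\Pi(t)\,dt\ge0$ and
$$\nu=Z_0\,\delta_{t_0}+\nu',\qquad {\cal L}(\tau)=\int e^{-t\tau}d\nu(t).$$
Here $Z_0,t_0>0$, and $\nu'\neq0$ is supported on $[t_1,\infty)$ with $\Delta=t_1-t_0>0$. We assume ${\cal L}(\tau)=O(\tau^{-p})$ as $\tau\to0^+$, for some $p>0$. We also fix a number $t_*\in(t_0,t_1)$.

### B. The OPE and its remainder

Let ${\cal L}^{(N)}$ be the QCD expression containing all terms of order below $\tau^N$. It may contain logarithms. Its perturbative coefficient functions are regarded as known. Put $D=\{{\rm Re}\,\tau>0,\ |\tau|\le T\}$.

We call a positive measure $\tilde\nu$ *admissible* at order $N$ if its Laplace transform obeys
$$|\tilde{\cal L}(\tau)-{\cal L}^{(N)}(\tau)|\le C\,|\tau/T|^N\qquad(\tau\in D).\tag{1}$$

**Hypothesis.** *For all large $N$, the true $\nu$ obeys (1) with $C/2$ in place of $C$.*

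The margin of a factor 2 is used only in Section V. The hypothesis corresponds to condensates of dimension $2k$ growing at most like $k!/T^k$. It is not proved for QCD. It follows from Cauchy's estimates, for every $T<2\pi/\sigma$, in the two standard models:

– the linear trajectory, ${\cal L}=Z_0e^{-t_0\tau}/(1-e^{-\sigma\tau})$;

– the harmonic oscillator, ${\cal L}\propto(\sinh\omega\tau)^{-3/2}$, where $t$ is the energy and $\sigma=2\omega$.

## III. Optimization of the LSR

### A. The limit of $\tau$-stability

◇ For real $\tau\le T$, even the exact moment and the exact ratio ${\cal R}=-{\cal L}'/{\cal L}$ satisfy
$$e^{t_0\tau}{\cal L}(\tau)\ge Z_0+\int e^{-(t-t_0)T}d\nu',\qquad {\cal R}(\tau)\ge{\cal R}(T)>t_0 .\tag{2}$$
Both left-hand sides decrease with $\tau$. Bounds from a single exponential therefore keep an offset that does not depend on $N$.

◇ For a Regge spectrum one cannot let $T\to\infty$. Pólya's theorem [17] concerns series $\sum Z_je^{-t_j\tau}$ with $t_j/j\to\sigma$ and $\inf(t_{j+1}-t_j)>0$. It states that every segment of the line of convergence longer than $2\pi/\sigma$ contains a singularity. An expansion $\tau^{-p}\sum c_k\tau^k$ of ${\cal L}$ thus has radius at most $2\pi/\sigma$.

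◇ The offset is present in the oscillator used to motivate the stability criterion. There ${\cal R}=\frac32\omega\coth x$ with $x=\omega\tau$. By the partial fraction expansion of $\coth x$, its series truncated after $x^{2k-1}$, with $k$ odd, equals
$$\coth x+\sum_{n\ge1}\frac{2x}{x^2+\pi^2n^2}\Big(\frac{x}{\pi n}\Big)^{2k}.$$
As $k\to\infty$, the positive sum tends to $0$ for $x<\pi$ and uniformly to $\infty$ for $x\ge\pi+\eta$, for any $\eta>0$. The minimum of the truncated ratio therefore tends to $\frac32\omega\coth\pi$, and not to the ground state energy $\frac32\omega$. The offset is only 0.37%, but no further term removes it.

### B. Optimization over weights

In the strip $0<{\rm Re}\,\tau\le T$, define an estimate $\Phi$ and an error $E$ by
$$(\Phi,E)=\begin{cases}\big({\cal L}^{(N)}(\tau),\ C|\tau/T|^N\big),&\tau\in D,\\[2pt] \big(0,\ |{\cal L}^{(N)}({\rm Re}\,\tau)|+C\big),&\tau\notin D.\end{cases}$$
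Positivity gives $|\tilde{\cal L}(\tau)|\le\tilde{\cal L}({\rm Re}\,\tau)$. Hence $|\tilde{\cal L}-\Phi|\le E$ for every admissible measure.

A *weight* is a real function $K(t)=\int e^{-t\tau}d\mu(\tau)$, where $\mu$ is a finite complex measure in the strip, supported away from the imaginary axis. Set
$$B[K]={\rm Re}\int\Phi\,d\mu+\int E\,|d\mu| .$$
For every admissible $\tilde\nu$,
$$\int K\,d\tilde\nu\ \le\ B[K]\ \le\ \int K\,d\tilde\nu+2\int E\,|d\mu| .\tag{3}$$
We define
$$\begin{aligned}
Z_N^+&=\inf\{B[K]/K(t_0):\ K\ge0\text{ on }[0,\infty),\ K(t_0)>0\},\\
Z_N^-&=\sup\{B[K]/K(t_0):\ K\ge0\text{ on }[t_*,\infty),\ K(t_0)<0\},\\
t_N^+&=\inf\{s:\ B[K]<0\text{ for some }K\ge0\text{ on }[s,\infty)\}.
\end{aligned}\tag{4}$$
By (3),
$$Z_N^-\le Z_0\le Z_N^+,\qquad t_0\le t_N^+ .$$
The same inequalities hold for the residue at $t_0$ and for the lowest point of the support of any admissible $\tilde\nu$. For $Z_N^-$, the measure must have no other contribution below $t_*$.

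The bound $t_N^+$ uses only the QCD input. The bounds $Z_N^\pm$ also use $t_0$, and $Z_N^-$ uses $t_*$. Nothing else about the excited states enters. A point mass $\mu$ gives the single-exponential bound.

### C. The rate of convergence

**Theorem.** *Assume the Hypothesis. Let $e_N$ be any of $Z_N^+-Z_0$, $Z_0-Z_N^-$ and $t_N^+-t_0$.*

*(A) For every $\nu'$,*
$$e_N\le N^{O(1)}\exp\big(-\sqrt{8T\Delta N/\pi}\,\big).$$
*Suppose also that, for each $\eta>0$, $\nu'$ has a density bounded below by a positive constant on $[t_1+\eta,\infty)$. Then $\ln e_N\sim-\sqrt{8T\Delta N/\pi}$.*

*(B) Let $\nu=\sum_{j\ge0}Z_j\delta_{t_j}$ with $t_j$ increasing, $t_j/j\to\sigma>0$ and $\sigma T<2\pi$. Then*
$$e_N\le\exp\Big[-\frac{\sigma T}{2\pi}N+o(N)\Big].$$
*Suppose also that $\inf(t_{j+1}-t_j)>0$ and $Z_j\ge e^{-o(j)}$. Then $\ln e_N\sim-\sigma TN/2\pi$.*

*In both cases the lower estimates are attained by admissible measures. No procedure based on (1) and positivity has a better exponent.*

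In the two models of Section II, $T$ can approach $2\pi/\sigma$. Each further power of $\tau$ then reduces the error asymptotically by a factor as close to $e$ as we wish, whereas (2) does not improve.

Section IV proves the upper estimates and Section V the lower ones. Implied constants may depend on $\nu$, $C$, $T$ and $t_*$, but not on $N$.

## IV. Construction of the weights

### A. Three bounds from one weight

We work on the line $\tau=a+iy$ with $a=T/N$, and put
$$u(y)=\max\{0,\ \ln(T/|a+iy|)\}.$$
This function is even, non-increasing in $|y|$, and zero for $|y|\ge T$. Also
$$|u'|\le\frac N{2T},\qquad 2T-O(1/N)\le\int u\,dy\le2T,\qquad E(a+iy)\le O(N^p)\,e^{-Nu(y)}.\tag{5}$$

**Lemma 1.** *Let $\epsilon=\epsilon_N$ decrease faster than any power of $N$, and let $t_1\le t^\sharp=O(N)$. Suppose that the real function $K(t)=\int e^{-t(a+iy)}\phi(y)\,dy$ satisfies:*

*(i) $K(t_0)=1$ and $\int|\phi|e^{-Nu}dy\le\epsilon$;*

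*(ii) on $[0,t^\sharp]$, $K$ is non-negative and vanishes on the support of $\nu'$;*

*(iii) $|K(t)|\le\epsilon e^{-at}$ for $t>t^\sharp$.*

*Then $e_N=O(N^{p+2}\epsilon)$.*

*Proof.* The weight $K+\epsilon e^{-at}$ is non-negative and at least 1 at $t_0$. By (3) and (5), its $B$ is at most $Z_0+O(N^p\epsilon)$. This bounds $Z_N^+$.

Next put $\delta=T/N^2$. For $t_0<s\le t_*$, define
$$K_s(t)=K(t)\sin\delta(t-s)+\epsilon e^{-at}.$$
Since $\delta t^\sharp<\pi$ for large $N$, we have $K_s\ge0$ on $[s,\infty)$. The sine shifts $y$ by $\pm\delta$, which changes $Nu$ by at most $1/2$. Hence
$$B[K_s]\le-Z_0\sin\delta(s-t_0)+O(N^p\epsilon).$$
This is negative once $s-t_0$ exceeds a constant times $N^{p+2}\epsilon$, which bounds $t_N^+$.

Finally take $s=t_*$. Then $-\sin\delta(t_*-t_0)\le K_s(t_0)<0$, so $Z_N^-\ge Z_0-O(N^{p+2}\epsilon)$. ∎

### B. A pole below an arbitrary continuum

Consider the outer function
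$$H(\zeta)=\exp\Big[\frac N\pi\int\frac{u(y)\,dy}{\zeta-iy}\Big].$$
It is analytic off $[-iT,iT]$ and bounded for ${\rm Re}\,\zeta>0$. Its boundary values from the right satisfy $|H(iy)|=e^{Nu(y)}$. Since $u$ is even,
$$\ln H=\frac A\zeta+O\Big(\frac N{|\zeta|^3}\Big)\quad(|\zeta|\ge2T),\qquad A=\frac{2TN}\pi+O(1).$$
Define the real function
$$k(x)=\frac1{2\pi}\int e^{ixy}\frac{H(iy)}{(T+iy)^2}\,dy .$$
For $x\le0$ we close the contour to the right and find $k=0$. For $x>0$ we close it to the left on a large circle, which gives
$$k'(x)+Tk(x)=\frac1{2\pi i}\oint e^{x\zeta}H(\zeta)\frac{d\zeta}{\zeta+T}.$$
Choose the circle $\zeta=\sqrt{A/x}\,e^{i\theta}$. On it, $x\zeta+A/\zeta=2\sqrt{Ax}\cos\theta$. Therefore, uniformly for $0<x\le t_1$,
$$k'+Tk=I_0(2\sqrt{Ax})\,\big[1+O(N^{-1/2})\big],$$
where $I_0$ is the modified Bessel function. As $k(0)=0$, it follows that $k\ge0$ on $[0,t_1]$ and that $k(\Delta)\ge N^{-O(1)}e^{2\sqrt{A\Delta}}$.

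The weight
$$K(t)=e^{-a(t-t_0)}\,k(t_1-t)/k(\Delta)$$
is non-negative and vanishes identically for $t\ge t_1$. It satisfies Lemma 1 with $t^\sharp=t_1$ and $\epsilon=e^{at_0}/[2Tk(\Delta)]$. This proves the upper estimate in (A).

### C. An asymptotically linear spectrum

We use units with $\sigma=1$ and write $\kappa=T/2\pi<1$. We first need an estimate for products.

**Lemma 2.** *Let $M(z)=\exp\int_0^J\ln|z-x|\,dx$. Let $x_1,\dots,x_J$ be real, with $\max_j|x_j-j|=o(J)$. Then, uniformly in complex $z$,*
$$\prod_j|z-x_j|\le M(z)\,e^{o(J)},$$
*even if one factor is omitted. If the $x_j$ keep a fixed distance from one another and from $z$, the full product is also at least $M(z)e^{-o(J)}$.*

*Proof.* Replace $\ln|z-x|$ by $\ln\max(|z-x|,\eta J)$. This function is non-negative for large $J$ and has Lipschitz constant $1/(\eta J)$. Its sum over the $x_j$ therefore differs from its integral by $o(J)$.

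The replacement can only raise the sum, and it raises the integral by at most $2\eta J$. In the separated case, the $n$-th nearest point is at distance at least $cn$ from $z$, for a fixed $c>0$. The sum is then raised by at most $\sum_{n\le\eta J/c}\ln(\eta J/cn)\le\eta J/c$. Let $\eta\to0$. ∎

◇ **A weight with zeros on the half-integer lattice.** Take now the outer function in the unit disc
$$H(q)=\exp\Big[\frac N{4\pi}\int_{-2\pi}^{2\pi}\frac{e^{-iy/2}+q}{e^{-iy/2}-q}\,u(y)\,dy\Big].$$
It is continuous on the closed disc and positive on $(-1,1)$, and $|H(e^{-iy/2})|=e^{Nu(y)}$. By (5), $h=\ln H(0)$ equals $\kappa N+O(1)$ and is less than $N$. Define
$$k(t)=\frac1{4\pi}\int_{-2\pi}^{2\pi}e^{-ity}H(e^{-iy/2})\,dy=\frac{\sin2\pi t}{2\pi t}\,V(t),\qquad V(t)=2t\int_0^1r^{2t-1}H(-r)\,dr .\tag{6}$$
The second equality is immediate when $H$ is a monomial, and extends by uniform approximation. Thus $V>0$, and $k$ vanishes at $t=l/2$ for $l=1,2,\dots$

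For $|y|\le T$, the Poisson kernel at $q=-r$ obeys
$$1-2r\le\frac{1-r^2}{|e^{-iy/2}+r|^2}\le\frac{1-r}{(1+r)\cos^2(T/4)}\le b\ln\frac1r,\qquad b=\frac1{2\cos^2(T/4)}.$$
Hence $e^{h(1-2r)}\le H(-r)\le r^{-bN}$. Restricting the integral in (6) to $r\le1/N$ for the first inequality below, we obtain
$$V(t_0)\ge e^{h-2}N^{-2t_0},\qquad V(t)\le2\quad(t\ge bN).\tag{7}$$

◇ **Moving the zeros onto the spectrum.** Put $J=\lceil2bN\rceil$ and
$$R(t)=\frac{\prod_{j=1}^J(t-t_j)^2}{\prod_{l=1}^{2J}(t-l/2)}=1+\sum_{l=1}^{2J}\frac{r_l}{t-l/2}.$$
Apply Lemma 2 to the three families $t_j$, $j$ and $j-\frac12$. It gives $|R|\le e^{o(N)}$ on the circles $|z-l/2|=\frac14$. Hence $\sum|r_l|\le e^{o(N)}$.

Our weight, before normalization, is
$$K_0(t)=e^{-at}k(t)R(t)=e^{-at}\,V(t)\,\frac{4^J\prod_{j=1}^J(t-t_j)^2}{\Gamma(1+2t)\,\Gamma(2J+1-2t)} .\tag{8}$$
The second form follows from the reflection formula for $\Gamma$. We check the conditions of Lemma 1 with $t^\sharp=bN$.

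*Sign and zeros.* By (8), $K_0\ge0$ on $[0,J]$. For large $N$, every level $t_j\le bN$ has $j\le J$. So $K_0$ vanishes at all excited levels in $[0,t^\sharp]$.

*Value at $t_0$.* Since $(t_j-t_0)/j\to1$, we have $\prod_{j=1}^J(t_j-t_0)=J!\,e^{o(J)}$. Stirling's formula and (7) give $K_0(t_0)\ge e^{\kappa N-o(N)}$.

*Tail.* For $t\ge bN$, (6) and (7) give $|k(t)|\le2$ and $|k(t)/(t-l/2)|\le2$. Hence $|K_0(t)|\le e^{o(N)}e^{-at}$.

*Size of $\phi$.* For $x=l/2$, put
$$\Psi_x(y)=\frac1{4\pi}\int_{-2\pi}^ye^{-ixy'}H(e^{-iy'/2})\,dy' .$$
Because $k(x)=0$, this function vanishes at both $y=\pm2\pi$. Integration by parts gives
$$\frac{k(t)}{t-x}=i\int_{-2\pi}^{2\pi}e^{-ity}\,e^{ixy}\,\Psi_x(y)\,dy .$$
We may compute $\Psi_x(y)$ by integrating from the nearer endpoint. As $u$ is non-increasing in $|y|$, this gives $|\Psi_x(y)|\le\frac12e^{Nu(y)}$. The density $\phi_0$ of $K_0$ therefore obeys
$$\int|\phi_0|e^{-Nu}dy\le1+2\pi\sum|r_l|\le e^{o(N)} .$$

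Thus $K_0/K_0(t_0)$ satisfies Lemma 1 with $\epsilon=e^{-\kappa N+o(N)}$. This proves the upper estimate in (B). The true levels were used only to exhibit one good weight. They are not needed to define the bounds (4).

## V. Optimality of the rates

We construct positive measures whose Laplace transforms differ from ${\cal L}$ by at most $\frac C2|\tau/T|^N$ on $D$. They are admissible by the Hypothesis, so the bounds (4) must accommodate them. Throughout, $\eta>0$ is fixed and is sent to zero at the end.

### A. A pole below a continuum

Let
$$G(\tau)=\exp\Big[-\frac1\pi\int_{-T}^T\frac{\ln(T/|y|)}{\tau-iy}\,dy\Big].$$
Poisson's formula gives $|G|\le\min(1,|\tau|/T)$ for ${\rm Re}\,\tau>0$. For real $\tau>0$ it gives $G\ge e^{-2T/\pi\tau}$.

Let $v$ be the inverse Laplace transform of $G^N/(\tau+T)^2$. It is real, square integrable, supported on $[0,\infty)$, and bounded by $1/(2T)$. With $t'=t_1+\eta$ and $t_0\le s\le t_*$, define the signed measure
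$$d\chi_s=\frac{v(t-t')}{t-s}\,dt-I(s)\,\delta_s,$$
where
$$I(s)=\int\frac{v(t-t')}{t-s}\,dt=\int_0^\infty e^{-(t'-s)\tau}\frac{G(\tau)^N}{(\tau+T)^2}\,d\tau>0 .$$
Its Laplace transform is
$$\hat\chi_s(\tau)=-\int_0^\tau e^{-s(\tau-\tau')-t'\tau'}\frac{G(\tau')^N}{(\tau'+T)^2}\,d\tau' .$$
On $D$ we therefore have $|\hat\chi_s|\le T^{-1}|\tau/T|^N$ and $|\partial_s\hat\chi_s|\le|\tau/T|^N$. Restricting the integral for $I(t_0)$ to a unit interval around the minimum of $(\Delta+\eta)\tau+2TN/\pi\tau$ gives
$$I(t_0)\ge N^{-O(1)}\exp\big(-\sqrt{8T(\Delta+\eta)N/\pi}\,\big).$$

Take $\lambda>0$ small and independent of $N$. The density of $\nu'$ is bounded below on $[t',\infty)$, so the measures $\nu\pm\lambda\chi_{t_0}$ are positive and admissible. Their residues at $t_0$ are $Z_0\mp\lambda I(t_0)$.

Likewise, with $s=t_0+\lambda I(t_0)/Z_0$, the measure
$$\nu+\lambda\,\frac{\chi_{t_0}-\chi_s}{s-t_0}$$
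is positive and admissible. Its pole at $t_0$ is cancelled exactly, and its support begins at $s$.

All three errors are thus at least a constant times $I(t_0)$. Letting $\eta\to0$ completes (A).

### B. An asymptotically linear spectrum

We again set $\sigma=1$.

◇ **A small signed measure on the lattice.** The function
$$w(y)=\frac{\min(1,|y|/T)}{|1-e^{-iy/2}|}$$
is even, continuous and positive on $[-2\pi,2\pi]$. The mean of $\ln w$ over this interval is $-\kappa$. Choose a cosine polynomial in $y/2$ lying between $e^{-2\eta}w^2$ and $w^2$. By the Fejér–Riesz theorem, it equals $|P(e^{-iy/2})|^2$ for a real polynomial $P$ with no zeros in the closed unit disc.

Put $g(q)=(1-q)P(q)$. Jensen's formula and the maximum principle give
$$|g(0)|\ge e^{-\kappa-\eta},\qquad |g(e^{-\tau/2})|\le\min(1,|\tau|/T)\quad({\rm Re}\,\tau\ge0).$$
Set $J=N\deg g$ and write $g^N=\sum_{l=0}^{2J}g_lq^l$, so that $|g_l|\le1$.

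For a rational function $S$, write $\hat S(\tau)=\frac1{2\pi i}\oint e^{-z\tau}S(z)\,dz$, the contour enclosing all its poles. Then
$$S_0(z)=\sum_{l=0}^{2J}\frac{g_l}{z-t_0-l/2}\qquad\text{has}\qquad|\hat S_0(\tau)|\le|\tau/T|^N\ \text{ on }D .$$

◇ **Transfer to the spectrum.** For $m=0$ or $1$, put
$$W(z)=\frac{\prod_{l=1}^{2J}(z-t_0-l/2)}{\prod_{j=1}^J(z-t_j)^2},\qquad F(z)=\frac{S_0(z)\,W(z)}{(z-t_0)^m}.$$
The poles of $F$ lie among $t_0,\dots,t_J$ and are at most double. Let $f_j$ be the coefficient of $(z-t_j)^{-2}$ in $F$.

Surround these points by circles of a fixed radius $r$, smaller than $t_0$, than $t_1-t_*$, and than a third of the minimal level spacing. By Lemma 2, $|W|$ and $|F|$ are at most $e^{o(N)}$ on these circles. Hence $|f_j|\le e^{o(N)}$. Stirling's formula gives $W(t_0)=e^{o(N)}$.

With $\lambda=\pm e^{-\eta N}$, define
$$Y(z)=1-\lambda\sum_{j=0}^J\frac{f_j}{Z_j\,(z-t_j)},\qquad S=\frac{\lambda F}Y .$$
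Since $Z_j\ge e^{-o(N)}$ for $j\le J$, we have $Y=1+o(1)$ uniformly on and outside the circles.

If $f_j\ne0$, the argument principle shows that $Y$ has exactly one zero $\tilde t_j$ inside the $j$-th circle. This zero is real by symmetry. Moreover, $S$ then has a simple pole at $t_j$ with residue exactly $-Z_j$. If $f_j=0$, $Y$ has no zero inside that circle, and we put $\tilde t_j=t_j$. In all cases
$$\sum_{j=0}^J\frac{Z_j}{z-t_j}+S(z)=\sum_{j=0}^J\frac{\tilde Z_j}{z-\tilde t_j}.$$
Integration around the $j$-th circle gives $|\tilde Z_j-Z_j|\le e^{-\eta N+o(N)}$, so $\tilde Z_j>0$. Replacing $(t_j,Z_j)$ by $(\tilde t_j,\tilde Z_j)$ for $j\le J$ thus defines a positive measure $\tilde\nu$, with $\tilde{\cal L}-{\cal L}=\hat S$.

◇ **Admissibility.** Write $S=\lambda S_0X$ with $X=W(z-t_0)^{-m}/Y$. Partial fractions give
$$\hat S(\tau)=\lambda\Big[X(\infty)\,\hat S_0(\tau)-\int_0^\tau\hat S_0(\tau')\,\hat X(\tau-\tau')\,d\tau'\Big].$$
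All poles of $X$ lie inside the circles. On the circles, $|X|\le e^{o(N)}$, and $|e^{-z\tau}|\le e^{rT}$ for $\tau\in D$. Therefore $|\hat X|\le e^{o(N)}$ on $D$, and
$$|\hat S(\tau)|\le e^{-\eta N+o(N)}\,|\tau/T|^N .$$
So $\tilde\nu$ is admissible for large $N$.

◇ **Displacement of the ground state.** For $m=0$ we have $f_0=0$, so $\tilde t_0=t_0$ and
$$\tilde Z_0-Z_0=\lambda\,g(0)^NW(t_0)\,[1+o(1)].$$
For $m=1$ we have $f_0=g(0)^NW(t_0)$, and the equation $Y(\tilde t_0)=0$ gives
$$\tilde t_0-t_0=\lambda\,g(0)^NW(t_0)\,Z_0^{-1}\,[1+o(1)].$$
Both displacements have modulus at least $e^{-(\kappa+2\eta)N-o(N)}$, and we may choose their sign. All other levels stay above $t_*$. Letting $\eta\to0$ completes (B) and the proof of the Theorem. ∎

The measure $\tilde\nu$ has the same Regge slope as $\nu$, and the same OPE below order $\tau^N$. Prior knowledge of the slope would therefore not improve the exponent.

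## VI. Phenomenology of the $\rho$-meson LSR

### A. Two-sided bound on $\gamma_\rho$

In the zero-width limit, $t_0=M_\rho^2$ and $Z_0=M_\rho^2/2\gamma_\rho^2$. Once $Z_N^->0$,
$$\frac{M_\rho}{\sqrt{2Z_N^+}}\le\gamma_\rho\le\frac{M_\rho}{\sqrt{2Z_N^-}},\qquad M_\rho^2\le t_N^+ .$$
For a Regge spectrum, part (B) shows that all three bounds converge geometrically.

### B. A low-order estimate

Present QCD input does not reach the asymptotic regime. Even so, the simplest weight with a double zero, $[1-c(t-t_0)]^2e^{-t\tau}$, already gives a gain. It is the Laplace analogue of the quadratic inequality of [5].

Put $x=M_\rho^2\tau$ and $\ell_k=4\pi^2\tau^{k+1}\int t^ke^{-t\tau}d\nu$. Minimizing over $c$ gives
$$\gamma_\rho^2\ge\frac{2\pi^2xe^{-x}}{\ell_*},\qquad \ell_*=\frac{\ell_0\ell_2-\ell_1^2}{\ell_2-2x\ell_1+x^2\ell_0}\le\ell_0 .\tag{9}$$
The single exponential corresponds to replacing $\ell_*$ by $\ell_0$. With $a_s=\alpha_s(1/\tau)/\pi$, the standard OPE gives
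$$\begin{aligned}
\ell_0&=1+a_s+2.94\,a_s^2+d_4\tau^2+\tfrac12d_6\tau^3,\\
\ell_1&=1+a_s+0.69\,a_s^2-d_4\tau^2-d_6\tau^3,\\
\ell_2&=2\,(1+a_s-0.435\,a_s^2)+d_6\tau^3 .
\end{aligned}$$
We take $M_\rho=775.3$ MeV and the inputs of [1]. These are the two-loop coupling with $\Lambda=342$ MeV, and condensates giving $d_4=0.061(4)$ GeV$^4$ and $d_6=-0.199(31)$ GeV$^6$. The sign of $d_6$ is that of [2].

| $\tau$ (GeV$^{-2}$) | $a_s$ | $\ell_0$ | $\ell_1$ | $\ell_2$ | $\ell_*$ | single exponential | Eq. (9) |
|---|---|---|---|---|---|---|---|
| 0.5 | 0.111 | 1.150 | 1.129 | 2.187 | 0.769 | $\gamma_\rho\ge1.95(3)$ | $\gamma_\rho\ge2.39(6)$ |
| 0.6 | 0.119 | 1.161 | 1.149 | 2.182 | 0.806 | $\gamma_\rho\ge2.07(4)$ | $\gamma_\rho\ge2.48(7)$ |

The errors combine those of the condensates with the full size of the $a_s^2$ term. They are conventional estimates, not values of the remainder in (1).

The measured coupling is $2.479(15)$. The value $1.83(13)$ of [1] involves a continuum threshold, so the like-for-like comparison is between the last two columns. The older value $2.43$ of [3] requires $\tau\simeq1.7$ GeV$^{-2}$, where the expansion is much less reliable.

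At larger $\tau$, (9) overshoots the measured coupling. The zero-width approximation or the truncation is then inadequate. We therefore retain the first row.

## VII. Light quark masses from the pion LSR

Divide the pseudoscalar spectral function by $(\hat m_u+\hat m_d)^2$. As usual, we neglect relative corrections of order $m_q^2\tau$ and fix $m_q\langle\bar\psi\psi\rangle$ by the Gell-Mann–Oakes–Renner relation. Then
$$t_0=m_\pi^2,\qquad t_1=9m_\pi^2,\qquad Z_0=\frac{f_\pi^2m_\pi^4}{(\hat m_u+\hat m_d)^2},$$
with $f_\pi\simeq132$ MeV. The pion is stable in QCD, so no zero-width approximation is needed. Once $Z_N^->0$,
$$\frac{f_\pi m_\pi^2}{\sqrt{Z_N^+}}\le\hat m_u+\hat m_d\le\frac{f_\pi m_\pi^2}{\sqrt{Z_N^-}} .$$
The one-sided bound of [1,3] thus becomes a determination, with no model of the $\pi(1300)$ or of the continuum. For three colours, part (A) applies with $\Delta=8m_\pi^2$, and the interval closes as $\exp[-(1+o(1))\,8m_\pi\sqrt{TN/\pi}\,]$. For a Regge spectrum at large $N_c$, it closes geometrically by part (B).

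We give no new numerical value for $\hat m_u+\hat m_d$. That would require a quantitative remainder bound in this channel, which is not available.

## Concluding remarks

Under the remainder bound (1), the OPE and positivity determine a ground state coupling from both sides, and its mass from above, with errors that vanish as the order grows. Bounds from a single exponential do not have this property. The best possible errors are $\exp[-\sigma TN/2\pi+o(N)]$ for a Regge spectrum and $\exp[-(1+o(1))\sqrt{8T\Delta N/\pi}\,]$ below a continuum. These statements are asymptotic. Their use in QCD rests on the Hypothesis and on control of the perturbative coefficient functions, which remain open problems.
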